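\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fidbin}{f_{\textup{id,bin}}}

\title{\bf Short Proofs for Reforming an Allocation by Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $n$ agents hold $s$ indivisible goods each.
Yuen, Igarashi, Kamiyama, and Suksompong proved that about $s(n-1)/2$ exchanges always suffice, and are sometimes needed, to make the allocation envy-free up to one good (EF1).
We give a self-contained proof of their bounds, including the lower-order terms.
A short induction on the number of agents replaces both their cycle-packing argument and the formula for exchange distance on which it rests.
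We also shorten the proof of their complexity classification by handling their two decision problems with the same reductions and algorithms.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among several agents, envy cannot always be avoided.
A standard substitute is \emph{envy-freeness up to one good (EF1)}, under which no agent prefers another bundle to her own once her favorite good in that bundle is disregarded.
If the goods already have owners, it matters not only that an EF1 allocation exists, but also how far away it is.

\citet{YuenIgKa25} measured this distance by the number of \emph{exchanges}, in each of which two agents trade one good for another.
They determined the worst-case distance from an allocation with equal bundle sizes, up to an additive term depending only on the number of agents.
They also classified the complexity of deciding whether the distance is finite and of computing it.
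The purpose of this paper is to prove these results more simply.

\subsection{Our Results}

Yuen et al.\ do not designate a single main theorem.
We take it to be their worst-case bound for general utilities (their Theorems~5.1 and~5.2), which we prove in full in Section~\ref{sec:general}.
The rest of the paper proves all the other theorems in their main text.

The difficulty in the worst-case bound lies in the $r = s \bmod n$ goods of each agent that cannot be spread evenly over the $n$ agents.
These leftover goods must be moved with at most $r(n-2)+1$ exchanges.
The original proof packs them into categories that follow consecutive agents, and converts exchanges into cycles of a directed multigraph by a result of \citet[Prop.~4.1]{IgarashiKaSu24}.
It then finds a cycle in every category, bounds the total length of these cycles by examining how the categories overlap the bundles, and extracts further cycles from the remaining arcs.

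We show that all of this can be dropped.
It is enough that the leftover goods of \emph{one} agent go to different agents; the other leftover goods may be grouped arbitrarily.
We can then finish $n-2$ agents one after another, at a cost of at most $r$ exchanges each, and the last two agents with a single exchange (Lemma~\ref{lem:deliver}).
This lemma is the new ingredient.
The elementary steps around it, namely the pairwise trading of the evenly spread goods, the two-agent case, and the lower-bound instance, are those of Yuen et al.
Like them, we use an existence result of \citet{BiswasBa18}, but we include its proof, so Section~\ref{sec:worst} relies on no outside result.

In Section~\ref{sec:complexity}, we derive the classification in Table~\ref{tab:complexity}.
The original proof uses seven reductions and an auxiliary partition problem whose hardness is established separately.
We use three constructions, each of which starts from a textbook problem and serves both decision problems.

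\begin{table}[t]
\centering
\begin{tabular}{c||c|c|c|c}
utilities & general & identical & binary & identical binary \\ \hline\hline
$n=2$ & weak (Thm.~\ref{thm:two-hard}) & P (Thm.~\ref{thm:two-easy}) & P (Thm.~\ref{thm:const-easy}) & P (Thm.~\ref{thm:const-easy}) \\ \hline
constant $n\ge3$ & weak (Thm.~\ref{thm:const-hard}) & weak (Thm.~\ref{thm:const-hard}) & P (Thm.~\ref{thm:const-easy}) & P (Thm.~\ref{thm:const-easy}) \\ \hline
general $n$ & strong (Thm.~\ref{thm:gen}) & strong (Thm.~\ref{thm:gen}) & strong (Thm.~\ref{thm:gen}) & P (Thm.~\ref{thm:gen})
\end{tabular}
\caption{The classification of \citet{YuenIgKa25}. An entry ``P'' applies to both \textsc{Reformability} and \textsc{Optimal Exchanges}. In the other cells, \textsc{Reformability} is weakly or strongly NP-complete as indicated, and \textsc{Optimal Exchanges} is NP-complete even if all initial bundles have the same size.}
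\label{tab:complexity}
\end{table}

\subsection{Additional Related Work}

The link between exchanges and cycle decompositions also appears in colored token swapping \citep{YamanakaHoKe18}.
In the language of cycles, Lemma~\ref{lem:deliver} says that an $r$-regular directed multigraph has $2r-1$ arc-disjoint cycles as soon as one vertex has no parallel outgoing arcs.
It is thus a relative of a theorem of \citet{AlonMcMo96}, which suggested this hypothesis and gives $5r/2-2$ cycles when there are no parallel arcs at all.

Among more recent papers, \citet{BredereckDeIn26} obtained an analogous complexity classification when the cost is the number of goods that change owner.
For that cost, \citet{KonevPoDe26} showed that two agents never need to move more than half of the goods.
\citet{FrankSu26} studied sequences of exchanges along which fairness is maintained.
We are not aware of another proof of the $n$-agent bound for exchanges.

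\section{Preliminaries}

There are agents $1,\dots,n$, where $n\ge2$, and $m$ goods.
Agent~$i$ has utility $u_i(g)\ge0$ for good~$g$, and $u_i(S)=\sum_{g\in S}u_i(g)$ for a set $S$ of goods.
Utilities are \emph{identical} if all $u_i$ equal one function~$u$, and \emph{binary} if all $u_i(g)$ lie in $\{0,1\}$.
Put
\[
u_i^-(S)=u_i(S)-\max_{g\in S}u_i(g), \qquad u_i^-(\varnothing)=0.
\]
An \emph{allocation} $\cB=(B_1,\dots,B_n)$ partitions the goods into possibly empty bundles, and its \emph{size vector} is $(|B_1|,\dots,|B_n|)$.
It is \emph{$s$-balanced} if every bundle has size~$s$.
Agent~$i$ \emph{envies} agent~$j$ if $u_i(B_i)<u_i(B_j)$, and is \emph{EF1 towards} agent~$j$ if $u_i(B_i)\ge u_i^-(B_j)$.
The allocation is \emph{EF1} if the latter inequality holds for all $i$ and~$j$; it is automatic for $i=j$.

An \emph{exchange} swaps two goods held by different agents.
Exchanges preserve the size vector.
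Conversely, any target with the same size vector can be reached within $m$ exchanges, because an agent who lacks one of her target goods also holds a surplus good to trade for it.
We write $x^+=\max\{x,0\}$.

\section{Worst-Case Bounds} \label{sec:worst}

Let $f(n,s)$ be the maximum, over all utilities and all $s$-balanced allocations to $n$ agents, of the least number of exchanges leading to an EF1 allocation.
Define $\fidbin(n,s)$ in the same way for identical binary utilities.

\subsection{General Utilities} \label{sec:general}

We need two lemmas: one chooses the target allocation, and the other moves the leftover goods.
The first lemma and its proof are due to \citet{BiswasBa18}, who built on the envy-cycle argument of \citet{LiptonMaMo04}.

\begin{lemma} \label{lem:blocks}
If the goods are partitioned into blocks of size $n$, then some EF1 allocation gives every agent exactly one good from each block.
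\end{lemma}

\begin{proof}
We add the blocks one at a time, starting from empty bundles.
Among the allocations of the earlier blocks that satisfy the lemma, take $\cB$ maximizing $\sum_i u_i(B_i)$.
It has no cycle of envy, since passing the bundles backwards along such a cycle would preserve EF1 and increase the sum.
We can therefore order the agents so that $i$ precedes $j$ whenever $i$ envies~$j$.
In this order, let each agent~$i$ take her favorite remaining good $g_i$ of the new block.
If $i$ envied~$j$, then $u_i(g_i)\ge u_i(g_j)$, so $i$ remains EF1 towards~$j$.
Otherwise, any new envy of $i$ towards $j$ disappears on removing~$g_j$.
\end{proof}

The second lemma does not involve utilities.

\begin{lemma} \label{lem:deliver}
Suppose that $n\ge2$ agents hold $r$ goods each, every good is addressed to an agent, and exactly $r$ goods are addressed to each agent.
If agent~$1$ holds at most one good addressed to each other agent, then all goods can be delivered with at most $r(n-2)+1$ exchanges.
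\end{lemma}

\begin{proof}
We use induction on $n$.
For $n=2$, the agents hold equally many misplaced goods, hence at most one each, and one exchange suffices.

Let $n\ge3$.
Choose an agent $j\ne1$, if possible one who holds a good $h$ addressed to agent~$1$.
If agent~$1$ holds a good addressed to~$j$, then she lacks one of her own, so $h$ exists; exchange that good with~$h$.
Agent~$1$ now holds nothing addressed to~$j$.
Let $j$ fetch each of her remaining missing goods from its holder, in return for a good not addressed to~$j$.
Altogether, agent~$j$ is finished after at most $r$ exchanges.
Agent~$1$ has received nothing except possibly $h$, so the hypothesis holds for the $n-1$ agents other than~$j$.
They need at most $r(n-3)+1$ further exchanges.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[\citealp{YuenIgKa25}] \label{thm:main}
Let $s=qn+r$ be a positive integer, where $0\le r<n$.
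If $r=0$, then $f(n,s)=s(n-1)/2$.
If $r>0$, then
\[
\frac{s(n-1)}2-\frac{n-r}2\;\le\; f(n,s)\;\le\;\frac{s(n-1)}2+\frac{r(n-3)}2+1.
\]
Moreover, $f(2,s)=\lfloor s/2\rfloor$.
The same statements hold if utilities are restricted to be binary.
\end{theorem}

\begin{proof}
Let $\cA$ denote the initial $s$-balanced allocation.

\emph{Upper bound.}
Cut each $A_i$ into $q$ blocks of size $n$ and $r$ leftover goods.
Group the $rn$ leftover goods into $r$ more blocks of size~$n$, keeping those of agent~$1$ in a single block.
Address every good to its owner in the EF1 allocation given by Lemma~\ref{lem:blocks}.

The $q$ blocks cut from $A_i$ contain exactly $q$ goods addressed to each agent~$j$.
Hence $q$ exchanges between each pair of agents deliver everything except the leftover goods.
This takes $q\binom n2=(s-r)(n-1)/2$ exchanges, and we are done if $r=0$.
If $r>0$, then each agent holds $r$ leftover goods and is to receive~$r$.
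Those held by agent~$1$ share a block, so they have distinct addresses.
By Lemma~\ref{lem:deliver}, the total number of exchanges is at most
\[
\frac{(s-r)(n-1)}2+r(n-2)+1=\frac{s(n-1)}2+\frac{r(n-3)}2+1.
\]

\emph{Upper bound for two agents.}
For $i=1,2$, let the agents alternately pick their favorite remaining good from $A_i$, with agent~$i$ starting.
Each agent gives up $\lfloor s/2\rfloor$ goods, so this many exchanges reach the resulting allocation.
Apart from her first pick from her own bundle, each pick of an agent directly follows a pick of the other agent from the same bundle, and the other agent weakly prefers the earlier of these two goods.
The allocation is therefore EF1.

\emph{Lower bound.}
Let each agent~$i$ value the goods of $A_i$ at $0$ and all other goods at~$1$.
In an $s$-balanced EF1 allocation $\cB$, we have $u_i(B_j)=s-|A_i\cap B_j|$.
Thus, if agent~$i$ keeps $k$ goods of $A_i$, every other agent receives at least $k-1$ of them.
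It follows that $s>n(k-1)$, that is, $k\le\lceil s/n\rceil$.
Since an exchange moves two goods, at least $n(s-\lceil s/n\rceil)/2$ exchanges are needed.
This is the stated lower bound in each case.
\end{proof}

\subsection{Identical Binary Utilities}

For identical binary utilities, Yuen et al.\ found an exact formula by analyzing a greedy algorithm.
We obtain it by choosing the target first.
Given $\cA$, let $v_i=u(A_i)$, let $\mu$ be the average of the $v_i$, and put
\[
F=\lfloor\mu\rfloor,\qquad \rho=n(\mu-F),\qquad c_0=\sum_i(F-v_i)^+,\qquad c_1=\sum_i(v_i-F-1)^+.
\]

\begin{lemma} \label{lem:formula}
An EF1 allocation is reachable if and only if all bundles have size at least $F$ and at least $\rho$ bundles have size at least $F+1$.
In that case, the least number of exchanges is $\max\{c_0,c_1\}$.
\end{lemma}

\begin{proof}
An allocation with utilities $w_1,\dots,w_n$ is EF1 exactly when $\rho$ of the $w_i$ equal $F+1$ and the rest equal~$F$.
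Such a vector is attainable exactly when $w_i\le|A_i|$ for all~$i$, which gives the first claim.

Attaining it costs $\sum_i(w_i-v_i)^+$ exchanges.
Indeed, no exchange lowers this deficit by more than one, and an agent below her target can always trade a worthless good for a valuable good of an agent above her target.
The cost equals $c_0$ plus the number of agents with $v_i\le F<w_i$.
We minimize it by giving the targets $F+1$ first to the $n_1$ agents with $v_i>F$, which yields $c_0+(\rho-n_1)^+$.
As $\rho=\sum_i(v_i-F)=c_1+n_1-c_0$, this is $\max\{c_0,c_1\}$.
\end{proof}

\begin{theorem}[\citealp{YuenIgKa25}]
With $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, we have $b\lfloor sa/n\rfloor\le\fidbin(n,s)\le sab/n$.
\end{theorem}

\begin{proof}
If $a$ agents hold only valuable goods and $b$ agents hold only worthless goods, then $c_0=b\lfloor sa/n\rfloor$.
For the upper bound, an EF1 allocation is reachable by Lemma~\ref{lem:blocks}.
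Let $S=\{i: v_i>\mu\}$.
Both $c_0$ and $c_1$ are at most
\[
\sum_{i\notin S}(\mu-v_i)=\sum_{i\in S}(v_i-\mu)=\frac1n\sum_{i\in S}\sum_{j\notin S}(v_i-v_j)\le\frac{s|S|(n-|S|)}n\le\frac{sab}n. \qedhere
\]
\end{proof}

\section{Reformability and Optimal Number of Exchanges} \label{sec:complexity}

Given integer utilities and an initial allocation, \textsc{Reformability} asks whether an EF1 allocation can be reached, or equivalently, whether one exists with the given size vector.
\textsc{Optimal Exchanges} asks whether one can be reached within a given number $k$ of exchanges.
Since more than $m$ exchanges are never needed, both problems are in NP, and an algorithm for the second solves the first by taking $k=m$.
The theorems of this section are due to \citet[Secs.~3 and~4]{YuenIgKa25}.
The only facts we assume are the NP-hardness of \textsc{Partition}, its equal-cardinality version, and \textsc{Independent Set}, and the strong NP-hardness of \textsc{3-Partition} \citep{GareyJo79}; each problem is stated where it is used.

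To prove hardness for both problems at once, we isolate a padding device that Yuen et al.\ use in individual reductions.
Consider a polynomial-time map from the inputs of an NP-hard problem to instances with a size vector $(s_1,\dots,s_n)$.
Call it a \emph{robust reduction} if
\begin{enumerate}
\item[(i)] for a Yes-input, some EF1 allocation has this size vector; and
\item[(ii)] if some EF1 allocation $\cB$ has $|B_n|\ge s_n$, then the input is a Yes-input.
\end{enumerate}

\begin{lemma} \label{lem:robust}
A robust reduction proves NP-hardness of \textsc{Reformability}, and of \textsc{Optimal Exchanges} with initial bundles of equal size.
The latter instances differ from the former only by added goods that are worthless to everyone.
\end{lemma}

\begin{proof}
The first claim is immediate.
For the second, give all $m$ original goods to agent~$n$, give $m$ new worthless goods to each other agent, and set $k=m-s_n$.
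The new goods have no effect on EF1.
The original goods can be distributed as in~(i) with $k$ exchanges.
Conversely, after at most $k$ exchanges agent~$n$ still holds at least $s_n$ original goods, so (ii) applies.
\end{proof}

Below, ``both problems are NP-complete'' always includes this restriction on \textsc{Optimal Exchanges}.

\subsection{Two Agents}

For identical utilities, we verify the greedy algorithm of Yuen et al.\ directly, with no separate criterion for reformability.

\begin{theorem} \label{thm:two-easy}
Both problems are in P for two agents with identical utilities.
\end{theorem}

\begin{proof}
Assume that agent~$1$ is not EF1 towards agent~$2$ in the initial allocation~$\cA$.
For $0\le t\le\min\{|A_1|,|A_2|\}$, obtain $\cB^t$ by exchanging the $t$ worst goods of $A_1$ with the $t$ best goods of~$A_2$, breaking ties in a fixed order.
Among the reachable allocations $\cB$ with $|B_1\setminus A_1|=t$, this one both maximizes $u(B_1)$ and minimizes $u^-(B_2)$.
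Let $t$ be least with $u(B_1^t)\ge u^-(B_2^t)$.
Then at least $t$ exchanges are needed, and if there is no such $t$, no EF1 allocation is reachable.
If $t$ exists and $g$ is the $t$-th best good of $A_2$, minimality gives
\[
u(B_1^t\setminus\{g\})\le u(B_1^{t-1})<u(B_2^{t-1}\setminus\{g\})\le u(B_2^t).
\]
Hence $\cB^t$ is EF1, and $t$ is the optimum.
\end{proof}

For general utilities, we retain the original idea of letting the two utilities differ by a constant on every good.
Three heavy goods allow us to start from ordinary \textsc{Partition}, which asks whether positive integers $x_1,\dots,x_p$ can be split into two parts of equal sum.

\begin{theorem} \label{thm:two-hard}
Both problems are NP-complete for two agents.
\end{theorem}

\begin{proof}
Let $L=1+\sum_jx_j$.
Take goods whose $u_2$-values are $x_1,\dots,x_p$, three copies of $L$, and $p+3$ zeros.
Set $u_1(g)=u_2(g)+2L$, and use the size vector $(p+2,p+4)$.
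For an allocation $\cB$, put $\Delta=u_2(B_1)-u_2(B_2)$, so that
\[
u_1(B_2)-u_1(B_1)=2L(|B_2|-|B_1|)-\Delta.
\]

(i) Given an equal split, let agent~$1$ take one part, two heavy goods, and enough zeros to have $p+2$ goods.
Then $\Delta=L$.
The envy of agent~$2$ is $L$ and that of agent~$1$ is $3L$, and each is removed by deleting a heavy good.

(ii) If $\cB$ is EF1 and $|B_2|\ge p+4$, then $\Delta\le L$ and $4L-\Delta\le3L$, so $\Delta=L$.
The heavy goods contribute a multiple of $L$ to $\Delta$, while the $x_j$ contribute less than $L$ in absolute value.
The latter contribution is therefore zero, which gives an equal split.
\end{proof}

\subsection{Constant Number of Agents}

Both algorithms here explore a small set of states.
The dynamic program is that of Yuen et al., and accounts for the word ``weak'' in Table~\ref{tab:complexity}.
The breadth-first search replaces their enumeration of targets, movements of goods, and cycle decompositions.

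\begin{theorem} \label{thm:const-easy}
For constant $n$, both problems are in P for binary utilities, and \textsc{Reformability} has a pseudopolynomial-time algorithm for general utilities.
\end{theorem}

\begin{proof}
For binary utilities, the type of a good $g$ is $(u_1(g),\dots,u_n(g))$.
Let a state record how many goods of each type each agent holds.
There are at most $(m+1)^{n2^n}$ states.
A state determines whether the allocation is EF1 and which states are one exchange away, so breadth-first search finds the optimum.

For general utilities, assign the goods one at a time and maintain the set of attainable tuples $\bigl(|B_j|,\,u_i(B_j),\,\max_{g\in B_j}u_i(g)\bigr)_{i,j}$, taking an empty maximum to be~$0$.
If no agent's total utility exceeds $R$, there are at most $(m+1)^n(R+1)^{2n^2}$ tuples.
Each final tuple determines the size vector and whether the allocation is EF1.
\end{proof}

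All hardness results for identical utilities follow from one construction, which generalizes the \textsc{3-Partition} reduction of Yuen et al.

\begin{lemma} \label{lem:small}
Let $c$ be a positive integer and $\varepsilon>0$.
Consider identical utilities with $c+1$ small goods worth $\varepsilon$ each, and large goods worth more than $\varepsilon$ each and $(n-1)c\varepsilon$ in total.
An allocation $\cB$ with $|B_n|\ge c+1$ is EF1 if and only if $B_n$ is the set of small goods and every other bundle is worth~$c\varepsilon$.
\end{lemma}

\begin{proof}
Such an allocation is clearly EF1.
Conversely, $u^-(B_n)\ge c\varepsilon$, so EF1 forces every other bundle to be worth at least $c\varepsilon$.
This leaves $u(B_n)\le(c+1)\varepsilon$.
Hence $B_n$ is the set of small goods, and equality holds throughout.
\end{proof}

\begin{theorem} \label{thm:const-hard}
For every constant $n\ge3$, both problems are NP-complete for identical utilities.
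\end{theorem}

\begin{proof}
Equal-cardinality \textsc{Partition} asks whether $\ell$ of the positive integers $y_1,\dots,y_{2\ell}$, whose total is $2Y$, sum to~$Y$.
Apply Lemma~\ref{lem:small} with $\varepsilon=Y$ and $c=2\ell+1$.
The large goods have values $y_j+2Y$ for $1\le j\le2\ell$, together with $n-3$ copies of $cY$.
The size vector is $(\ell,\ell,1,\dots,1,c+1)$.
A solution splits the large goods into bundles of the prescribed sizes worth $cY$ each, giving~(i).
Conversely, in any split into bundles worth $cY$, the $n-3$ copies of $cY$ stand alone.
The other two bundles have at most $\ell$ goods each, as $2Y(\ell+1)>cY$, and hence exactly~$\ell$.
Their $y_j$ sum to $Y$, giving~(ii).
\end{proof}

\subsection{General Number of Agents}

It remains to fill in the last row of Table~\ref{tab:complexity}.
For binary utilities, we borrow the edge agents from the graph-coloring reduction of Yuen et al.

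\begin{theorem} \label{thm:gen}
Both problems are strongly NP-complete for identical utilities and for binary utilities.
Both are in P for identical binary utilities.
\end{theorem}

\begin{proof}
\textsc{3-Partition} asks whether $3t$ integers strictly between $K/4$ and $K/2$, with total $tK$, can be split into $t$ parts of sum~$K$; such parts are necessarily triples.
Use these integers as the large goods in Lemma~\ref{lem:small}, with $n=t+1$, $c=4$, $\varepsilon=K/4$, and size vector $(3,\dots,3,5)$.
By that lemma, the reduction is robust.
Multiplying by $4$ makes the utilities integers.

\textsc{Independent Set} asks whether a graph $(V,E)$ has $\ell\le|V|$ pairwise nonadjacent vertices.
Let the goods be the vertices.
For each edge, create an agent with bundle size $0$ who values its two ends at $1$ and all else at~$0$.
Add $|V|-\ell$ agents with bundle size~$1$ and a last agent~$n$ with bundle size~$\ell$, none of whom values anything.
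Giving an independent set of size $\ell$ to agent~$n$ and the other vertices to the agents with bundle size~$1$ yields~(i).
If $B_n$ contains both ends of an edge, then the agent of that edge is not EF1 towards agent~$n$, which yields~(ii).

The last claim follows from Lemma~\ref{lem:formula}.
\end{proof}

\section{Conclusion and Future Work}

We have recovered the worst-case bounds of \citet{YuenIgKa25} without counting cycles, and their complexity classification with one set of arguments for both problems.
The bounds themselves are unchanged, so their question about the exact value of $f(n,s)$, for $n\ge3$ and $s$ not divisible by~$n$, is not settled here.
Our proof constrains the leftover goods of only one agent, and it would be interesting to know whether the freedom in grouping the others leads to a better upper bound.

\begin{thebibliography}{10}

\bibitem[Alon et~al.(1996)]{AlonMcMo96}
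Noga Alon, Colin McDiarmid, and Michael Molloy.
Edge-disjoint cycles in regular directed graphs.
\emph{Journal of Graph Theory}, 22(3):231--237, 1996.

\bibitem[Biswas and Barman(2018)]{BiswasBa18}
Arpita Biswas and Siddharth Barman.
Fair division under cardinality constraints.
In \emph{Proceedings of IJCAI}, pages 91--97, 2018.

\bibitem[Bredereck et~al.(2026)]{BredereckDeIn26}
Robert Bredereck, Eva Deltl, Tanmay Inamdar, Pallavi Jain, Pranjal Pandey, and Bin Sun.
Reaching fairness by reallocating goods.
arXiv:2608.30669, 2026.

\bibitem[Frank and Suksompong(2026)]{FrankSu26}
Fabian Frank and Warut Suksompong.
Reconfiguration in fair division revisited.
arXiv:2609.15358, 2026.

\bibitem[Garey and Johnson(1979)]{GareyJo79}
Michael~R. Garey and David~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem[Igarashi et~al.(2024)]{IgarashiKaSu24}
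Ayumi Igarashi, Naoyuki Kamiyama, Warut Suksompong, and Sheung~Man Yuen.
Reachability of fair allocations via sequential exchanges.
\emph{Algorithmica}, 86, 2024. arXiv:2312.07241.

\bibitem[Konev et~al.(2026)]{KonevPoDe26}
Alexander Konev, Tomasz Ponitka, Bart de~Keijzer, and Maria Polukarov.
The fragility of EF1 allocations.
arXiv:2612.18859, 2026.

\bibitem[Lipton et~al.(2004)]{LiptonMaMo04}
Richard~J. Lipton, Evangelos Markakis, Elchanan Mossel, and Amin Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of EC}, pages 125--131, 2004.

\bibitem[Yamanaka et~al.(2018)]{YamanakaHoKe18}
Katsuhisa Yamanaka, Takashi Horiyama, J.~Mark Keil, David Kirkpatrick, Yota Otachi, Toshiki Saitoh, Ryuhei Uehara, and Yushi Uno.
Swapping colored tokens on graphs.
arXiv:1803.06816, 2018.

\bibitem[Yuen et~al.(2025)]{YuenIgKa25}
Sheung~Man Yuen, Ayumi Igarashi, Naoyuki Kamiyama, and Warut Suksompong.
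Reforming an unfair allocation by exchanging goods.
In \emph{Proceedings of ISAAC}, 2025. Full version, whose numbering we follow: arXiv:2412.19264.

\end{thebibliography}

\end{document}
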